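\documentclass[twocolumn,aps,pre,showpacs,amsmath,amsfonts,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{A Logarithmic Law for Cluster Synchronization in Multiplex Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of coupled maps on two-layer networks suggest that a sparse second
layer enhances the cluster synchronization of the first, whereas a dense one
suppresses it. We prove what density does for fully chaotic logistic maps on
networks of any size. Let $R$ be the ratio of the degrees of the layers. If the
coupling is strong and the second layer is dense and well mixing, every stable
periodic state has period at least $\log_4R-C$, whatever the first layer and
the cluster pattern. Chaotic attractors obey a related logarithmic bound, and
noise of the order of the inverse degree removes all phase clusters from a
nearest-neighbor ring. The bound on the period is sharp: for
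$R\approx0.07\times4^T$ there are windows in which the dense layer completely
synchronizes the sparse one with period $T$. Hence no density rules
synchronization out. For regular layers of equal small degree, period two
suffices in every architecture.
\end{abstract}
\pacs{05.45.Xt, 05.45.Ra}
\maketitle

Synchronization allows the units of a large system to act together
\cite{Pikovsky}. It is often partial, with the units falling into clusters that
follow different trajectories. Many systems are also multiplex, since the same
units interact through several networks \cite{Boccaletti}. Jalan and Singh
\cite{JS} asked how one layer changes the clusters of another. In their
simulations of coupled maps at strong coupling, a sparse second layer enhances
cluster synchronization and a dense one suppresses it. They suggested that the
dense layer synchronizes and cancels out, so that the first layer behaves as if
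isolated. These findings were extended numerically to delayed coupling
\cite{SJB} and are surveyed in a recent review \cite{Review}. Analytical
studies have followed other routes. Master stability functions
\cite{Genio,Tang} and symmetry reductions \cite{Rossa} test a given
synchronized state, and explicit stability ranges are known for coupled maps on
complete and complete bipartite graphs \cite{AJH}. Such methods treat one state
at a time, so they do not show what a dense layer excludes. Rigorous reductions
of networks with very unequal degrees \cite{PST} assume expanding local maps,
which have no critical point.

In this paper, we prove a quantitative form of the enhancement and the
suppression. We find that the shortest period of a stable state grows at least
logarithmically with the ratio of the degrees. This bound covers every first
layer and every cluster pattern, needs no symmetry, and has a constant
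independent of the network size. We also show that the bound is attained. The
states attaining it synchronize large rings, which do not synchronize in
isolation, so the dense layer does not cancel out and the suppression is not
monotone in the density. We know of no earlier theorem that limits the states
of one layer in terms of the density of the other.

We use the model of Refs.~\cite{JS,SJB} with $f(x)=g(x)=4x(1-x)$. In the
variable $4x-2\in[-2,2]$ the local map is $F(\xi)=2-\xi^2$. The layers are
simple undirected graphs on $N$ nodes, with adjacency matrices $A^{(1)},A^{(2)}$
and degrees $k_i^{(1)},k_i^{(2)}$. Writing a prime for the next time step,
\begin{equation}
\begin{aligned}
y_i'&=(1-\varepsilon)F(y_i)+p_i\Big[\sum_jA^{(1)}_{ij}F(y_j)+F(z_i)\Big],\\
z_i'&=(1-\varepsilon)F(z_i)+q_i\Big[\sum_jA^{(2)}_{ij}F(z_j)+F(y_i)\Big],
\end{aligned}
\label{model}
\end{equation}
where $0<\varepsilon\le1$, $p_i=\varepsilon/(k_i^{(1)}+1)$ and
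$q_i=\varepsilon/(k_i^{(2)}+1)$. Thus $\xi=(y,z)$ obeys $\xi'=MF(\xi)$ with a
stochastic matrix $M$. Let $k_1$ be the largest degree of the first layer and
$k_2$ the smallest degree of the second, and put
\[
p=\frac{\varepsilon}{k_1+1},\quad q=\frac{\varepsilon}{k_2+1},\quad
R=\frac pq=\frac{k_2+1}{k_1+1}.
\]
Let $P_{ij}=A^{(2)}_{ij}/k_i^{(2)}$, and let $\lambda$ be the largest modulus of
the eigenvalues of $P$ after one eigenvalue $1$ is removed. A periodic orbit is
called stable if all its multipliers lie inside the unit circle.

Phases are compared as in Ref.~\cite{JA}. If nodes $i$ and $j$ have $n_i$ and
$n_j$ local minima in an observation window, $n_{ij}$ of them simultaneous,
their phase distance is $d_{ij}=1-2n_{ij}/(n_i+n_j)$. Nodes with $d_{ij}=0$ share
a cluster, and $f_{clus}$ is the fraction of a layer that shares a cluster with
another node of that layer. By noise of amplitude $\eta$ we mean that, after each
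step, every variable receives an independent uniform increment from
$[-\eta,\eta]$ and is clipped to $[-2,2]$.

First, we consider a sparse second layer.

\begin{theorem}\label{sparse}
Let both layers be $k$-regular and otherwise arbitrary, and let
\[
\tfrac17\le p<\tfrac12-\tfrac{\sqrt6}{8}=0.1938\ldots
\]
Then there is a stable orbit of period two on which each layer is completely
synchronized and the layers are in antiphase. If $p\ge0.18$, these two phase
clusters persist forever under perturbations and noise of a size that depends
only on $p$.
\end{theorem}

For $k=4$ the window is $5/7\le\varepsilon<0.969$. It contains the couplings
$0.74$ and $0.8$ examined in Ref.~\cite{JS}. The enhancement is due to
multiplexing. Indeed, the second random-walk eigenvalue of a large isolated
$k$-regular graph with $2\le k\le6$ is at least $2\sqrt{k-1}/k-o(1)>1/2$
\cite{Nilli}. The Lyapunov exponent of $F$ is $\ln2$, so the synchronized chaos
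of such a graph is transversally unstable at every coupling.

Next we let the second layer be dense and the first arbitrary. Fix
$\varepsilon_0\in(3/4,1]$ and $\gamma>0$, and assume
\begin{equation}
\varepsilon\ge\varepsilon_0,\qquad \lambda\le N^{-\gamma}.
\label{dense}
\end{equation}
For $\gamma<1/3$ and large $N$, the spectral condition holds for complete graphs
and, with high probability, for Erd\H{o}s--R\'enyi (ER) graphs of mean degree at
least $N^{3\gamma}$ \cite{CLV}.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $\varepsilon_0$ and $\gamma$, such that
the following hold under (\ref{dense}) whenever $R\ge C$.

(a) Every periodic orbit without a multiplier outside the unit circle has period
\begin{equation}
T\ge\log_4R-C.
\label{law}
\end{equation}

(b) Let $\det M\ne0$, which excludes finitely many $\varepsilon$, and put
$\ell=\frac17\log_2R-C$. For almost every initial condition, there are infinitely
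many disjoint intervals of at least $\ell$ steps in which no node of the second
layer has a minimum. Moreover, for $1\le T\le\ell$ the first layer satisfies
\[
\limsup_{t\to\infty}\,\max_i|y_i(t+T)-y_i(t)|\ge p/25.
\]

(c) With noise of amplitude $\eta\ge C/k_2$, and from every initial condition,
almost surely $\liminf d_{ij}>0$ as the window grows, for all $i\ne j$ in the
second layer. If the first layer is regular of degree one or two, the same holds
in the first layer, so that $f_{clus}=0$ in both.
\end{theorem}

By Eq.~(\ref{model}), $y(t)$ and $y(t+1)$ determine $z(t+1)$. Hence (\ref{law})
also bounds the period of the first layer alone. Part (b) applies to every
attractor with a basin of positive volume, including chaotic ones.

Further, we show that the bound (\ref{law}) is attained.

\begin{theorem}\label{windows}
Let $1\le k_1\le4$, let $T$ be even and sufficiently large, and let $k_2$ be any
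integer with
\[
0.072\le 4^{-T}R\le0.073.
\]
There is an open interval of couplings, with $0.18<p<0.2$, on which the following
holds. Every multiplex with a $k_1$-regular first layer, and a $k_2$-regular
second layer with $\lambda\le1/2$, has a stable orbit of least period $T$ on which
each layer is completely synchronized. In particular, $f_{clus}=1$ in both
layers.
\end{theorem}

Here $T<\log_4R+2$. For $k_1=4$ we have $\varepsilon>0.9$, so a complete second
layer satisfies (\ref{dense}). Thus (\ref{law}) is optimal up to the additive
constant.

We now turn to the origin of the suppression and prove Theorem~\ref{main}. The
idea is to measure perturbations in a metric in which no network of these maps
stretches by more than a factor two. The dense layer attains this factor, while
the first layer falls short of it because it loses weight to its interlayer
links. In this proof $C$ and the constants in $O(\cdot)$ depend only on
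$\varepsilon_0$ and $\gamma$, and $R$ is large. Note that $N\ge R$ and $q\le1/R$.

We begin by showing that the second layer stays nearly uniform. Let
$\langle\cdot\rangle$ and $\|\cdot\|_r$ be the mean and the $L^r$ norm with
weights proportional to $k_i^{(2)}$. Choose $\kappa>0$ with
$\theta=4(1-\varepsilon_0)+8e^{-\kappa}<1$, and set
$r=(2\gamma/\kappa)\ln N\ge2$. The operator $v\mapsto Pv-\langle v\rangle$ has
norm $\lambda$ on $L^2$ and at most $2$ on $L^\infty$. By Riesz--Thorin
interpolation, its norm on $L^r$ is at most $2\lambda^{2/r}\le2e^{-\kappa}$. Each
weight is at least $N^{-2}$, so $\|v\|_\infty\le e^{\kappa/\gamma}\|v\|_r$. With
$[v]=\min_c\|v-c\|_r$ and $W=(1-\varepsilon)I+\varepsilon P$, it follows that
\begin{equation}
[Wv]\le\tfrac{\theta}{4}[v],\qquad\|v-\langle v\rangle\|_\infty\le C[v].
\label{mix}
\end{equation}
The second line of Eq.~(\ref{model}) reads
\begin{equation}
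z_i'=(WF(z))_i+q_i\big(F(y_i)-(PF(z))_i\big).
\label{second}
\end{equation}
Since $|F'|\le4$, we get $[z']\le\theta[z]+4q$. The convex set
$\mathcal A=\{[z]\le5q/(1-\theta)\}$ is therefore invariant, and every orbit
enters it within a time independent of the initial condition.

Put $m=\langle z\rangle$ and $X(\xi)=4-\xi^2=F(\xi)+2$, and note that
$X(F(\xi))=\xi^2X(\xi)$. On $\mathcal A$,
\begin{equation}
\begin{gathered}
z_i=m+O(q),\qquad m'=F(m)+O(q),\\
X(m')=m^2X(m)+O(q).
\end{gathered}
\label{mean}
\end{equation}
Equation~(\ref{model}) also gives $m'+2\ge(1-q)\langle X(z)\rangle$. If
$m\le-3/2$, then $z_i\le-1$ and $X(z_i)\ge3(z_i+2)$, so
\begin{equation}
m'+2\ge2(m+2)\quad\text{if }m\le-3/2.
\label{escape}
\end{equation}

The metric is $|\delta\xi|/\sqrt{X(\xi)}$, which for a single map goes back to
Ulam and von Neumann \cite{Ulam}. Suppose that a perturbation satisfies
$|\delta\xi_j|\le s_j\sqrt{X(\xi_j)}$. Then
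$|\delta\xi_i'|\le2\sum_jM_{ij}s_j\sqrt{X(F(\xi_j))}$. The Cauchy--Schwarz
inequality and the concavity of $X$ give
\begin{equation}
|\delta\xi_i'|^2\le4X(\xi_i')\sum_jM_{ij}s_j^2.
\label{two}
\end{equation}
Put $u=|\langle\delta z\rangle|/\sqrt{X(m)}$, and consider the cone of
perturbations with $u>0$ and
\begin{equation}
|\delta y_i|\le3u\sqrt{X(y_i)},\qquad[\delta z]\le C_1qu.
\label{cone}
\end{equation}
We claim that there are constants $C_1$ and $H$ with the following property. If
$\xi\in\mathcal A$ and $X(m),X(m')\ge H/R$, then one step maps the cone into the
cone, and
\begin{equation}
u'\ge2\Big(1-\frac{Cq}{X(m')}\Big)u\ge2\sqrt{1-p/2}\;u\ge\sqrt2\,u.
\label{grow}
\end{equation}

To see this, note that in the cone $\|\delta y\|_\infty\le6u$ and, for large $R$,
$\|\delta z\|_\infty\le3u$. Linearizing Eq.~(\ref{second}) gives
\[
\delta z'=-2mW\delta z+O(qu)
\]
at every node, with a constant independent of $C_1$. We take the mean and use
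Eq.~(\ref{mean}) and $X\le2\sqrt X$. This yields the first inequality in
(\ref{grow}). The second holds for large $H$, because $q/X(m')\le p/H$. Next,
(\ref{mix}) gives $[\delta z']\le(\theta C_1+C)qu$, which is at most $C_1qu'$ for
$C_1=C/(1-\theta)$. Finally, $q\le X(m)/H$ implies
$X(z_i)\ge(1-C/H)X(m)$. Hence, for large $H$,
\[
|\delta z_i|\le u\big(\sqrt{X(m)}+CC_1q\big)\le2u\sqrt{X(z_i)}.
\]
Node $i$ of the first layer gives weight $1-p_i$ to its own layer and
$p_i\ge p$ to its mirror node. Thus (\ref{two}) and (\ref{grow}) give
\[
|\delta y_i'|^2\le4X(y_i')u^2\big[9(1-p_i)+4p_i\big]\le9u'^2X(y_i'),
\]
and the claim is proved.

For part (a), take a periodic orbit as in the statement. It lies in
$\mathcal A$. The perturbation $\delta y=0$, $\delta z_i=1$ is in the cone, so it
would grow exponentially if $X(m)\ge H/R$ at all times. Hence $X(m(t_0))<H/R$ for
some $t_0$. Suppose now that $X(m)\le1$ at all times. Then $m'<0$ always, so
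$m\le-\sqrt3$ always, and (\ref{escape}) forces $m\equiv-2$. By
Eq.~(\ref{model}), the orbit is then the fixed point $\xi\equiv-2$, which has the
multiplier $4$ and is excluded. So $X(m(t_0+s))>1$ for some $0\le s<T$. By
Eq.~(\ref{mean}), $X(m(t_0+s))\le C4^s/R$, which proves (\ref{law}).

For part (b), put $h=R^{-1/7}$, so that $q\le h^7$, and let
$G=\{m:h\le|m|\le2-h^2/2\}$. If $m\in G$, then Eq.~(\ref{mean}) gives
$|m'|\le2-h^2/2$. Thus $X(m),X(m')\ge h^2$, and (\ref{grow}) applies with a factor
at least $2(1-Ch^5)$. We show that the points of $\mathcal A$ whose means stay in
$G$ forever form a null set.

Consider a segment in $\mathcal A$ along which $y$ is fixed and all $z_i$ shift
equally. Its tangent is in the cone. The points for which $m(0),\dots,m(n-1)$ lie
in $G$ with prescribed signs form an interval, on which $m(n)$ is monotone. This
follows by induction, since $u(n)>0$ and each half of $G$ is an interval. The
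derivative of $\arcsin(m(n)/2)$ along the segment has modulus $u(n)$, and
$u(0)\ge1/2$. So each such interval has length at most
$2\pi[2(1-Ch^5)]^{-n}$.

For negative $m\in G$, Eq.~(\ref{mean}) gives $m'+2\ge\frac32(m+2)$. Hence no run
of $n_0=1+\lceil\log_{3/2}(4/h^2)\rceil$ negative signs occurs. Since
$2^{n_0}\le Ch^{-3.5}$, the number of possible sign sequences, for $n$ a multiple
of $n_0$, is at most
\[
(2^{n_0}-1)^{n/n_0}\le2^ne^{-nh^4}.
\]
The total length of the intervals thus tends to zero, and Fubini's theorem shows
that the set is null. The Jacobian determinant $\det M\prod_j(-2\xi_j)$ is
nonzero almost everywhere, so preimages of null sets are null. Almost every orbit
therefore leaves $G$ infinitely often and never has $m=-2$.

Within two steps of any time with $m\notin G$, the quantity $\omega=m+2$ lies in
$(0,5h^2]$. While $\omega\le1/2$, it obeys $2\omega\le\omega'\le4\omega+Cq$. It
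therefore climbs from $[h^2,5h^2]$ to above $1/2$, and this takes at least
$\log_4h^{-2}-C=\ell$ steps. Meanwhile $z_i'-z_i\ge\omega-Cq>0$ at every node, so
no minimum occurs. Let $t+1$ be the first time in the climb with $\omega>1/2$. For
$1\le T\le\ell$ we have $m(t+1)-m(t+1-T)\ge1/4$, and hence
$F(z_i(t))-F(z_i(t-T))\ge1/5$. With $D(t)=\max_j|y_j(t)-y_j(t-T)|$, the first line
of Eq.~(\ref{model}) gives $D(t+1)+4D(t)\ge p/5$. This proves (b).

For part (c), regard noise values of modulus at most $\eta/2$ as controls. It
suffices to find $n$ and $s>0$ such that, from any state, some control of $n$ steps
ends with the values $c+s,c-s,c+s$ at node $i$ and $c-s,c+s,c-s$ at node $j$, for
some $c$. Indeed, by uniform continuity, all noise sequences in a neighborhood of
fixed size then give $i$ a minimum that $j$ lacks. Each block of $n$ steps thus
contains a mismatch with conditional probability bounded away from zero. Almost
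surely mismatches have positive lower frequency, and $\liminf d_{ij}>0$.

Use zero control until the state is in $\mathcal A$. Since $\eta\ge Cq$, we can then
set the whole second layer to any value in $[-2,2]$ within $\eta/4$ of $F(m)$, and
keep it on an exact orbit of $F$. The identity $F(-2\cos\phi)=-2\cos2\phi$ shows
that the preimages of any point under a fixed high iterate of $F$ are
$\eta/4$-dense. So we can bring the layer to either fixed point, $1$ or $-2$, and
hold it there. At $1$, any pattern of values $1\pm s$ can be imposed with controls
of size $O(s+q)$. This settles the second layer.

If the first layer is regular of degree one or two, then $1/4<p\le1/2$. Hold
$z\equiv-2$. Each $y_i'$ is now a convex combination of the numbers $\Phi(y_j)$,
where $\Phi=(1-p)F-2p$ is the logistic map with parameter $4(1-p)\in[2,3)$. One
small positive control moves all $y_i$ into a fixed compact interval
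$J\subset(-2,2)$. After $n'$ more steps they lie in $\Phi^{n'}(J)$, which shrinks to
the attracting fixed point of $\Phi$. There we impose the required pattern. This
completes the proof of Theorem~\ref{main}.

This proof shows that, on a stable orbit, the dense layer must spend about
$\log_4R$ steps climbing away from $-2$. During the climb the first layer receives
an almost constant input, which lowers its logistic parameter from $4$ to $4(1-p)$.
We now use this to prove Theorem~\ref{windows}. For regular layers, the states with
$y_i=y$ and $z_i=z$ obey
\begin{equation}
y'=2-ay^2-pz^2,\qquad z'=2-(1-q)z^2-qy^2,
\label{pair}
\end{equation}
with $a=1-p$. The same pair describes two clusters of globally coupled maps, where
strongly asymmetric periodic states were found to follow the order of the logistic
windows \cite{PMM}. The factor $4$ between successive windows is familiar from the
single map \cite{CE}.

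Put $\varrho=4^{-T}R$, so that $4^Tq=p/\varrho$. We start from
$y(0)=2-2p-\tau$ and $z(0)=q\chi$, with $(\tau,p,\chi)$ in the box
\[
[-0.001,0.041]\times[0.18,0.2]\times[-K,K].
\]
The constant $K$ is chosen below. The terms $O(\cdot)$ and $o(1)$ refer to
$T\to\infty$ at fixed $K$, uniformly in the box, and $C$ now denotes an absolute
constant.

We first follow $z$. Equation~(\ref{pair}) gives $z(1)=2-qy(0)^2+O(q^2)$ and
$z(2)=-2+q[4y(0)^2+X(y(1))]+O(q^2)$. For $t\ge2$ write $z=-2\cos\phi$ and
$\psi=\phi^2$. The coordinate $\psi$ is smooth on $[-2,1]$, with derivative $1$ at
$z=-2$. As long as $\psi\le0.7$,
\[
\psi'=4\psi+qX(y)+O(q\psi+q^2).
\]
This gives first $\psi(t)=O(4^tq)$ and then, summing the errors,
\begin{equation}
\begin{gathered}
\psi(t)=4^{t-T}\frac{p}{4\varrho}\,[Q_t+O(Tq)],\\
Q_t=y(0)^2+\sum_{s=1}^{t-1}4^{-s}X(y(s)).
\end{gathered}
\label{psi}
\end{equation}
We have $pQ_t\le p[(2.001-2p)^2+4/3]<0.78$, so
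\begin{equation}
\phi(t)\le1.65\times2^{t-T}.
\label{phi}
\end{equation}
This keeps $\psi(t)<0.7$ for $t<T$. By induction, Eqs.~(\ref{psi}) and (\ref{phi})
hold for $2\le t\le T$.

Next we follow $y$. Put $b=2-4p$. We claim that, for $1\le t<T$,
\begin{equation}
\begin{aligned}
|y(t)|&\le0.22&&(t\text{ odd}),\\
b-0.04\le y(t)&\le1.315&&(t\text{ even}).
\end{aligned}
\label{bands}
\end{equation}
Directly, $y(1)=2-ay(0)^2+o(1)\in[-0.21,0.06]$. Let $t\le T-3$ be odd with
$|y(t)|\le0.22$, and write $y=y(t)$ and $e=X(z(t))$. By (\ref{phi}), or the formula
for $z(1)$, we have $0\le e\le0.171$. Then $y(t+1)=b+pe-ay^2$ lies in the stated
range. Since $X(z(t+1))=e(4-e)+O(q)$,
\begin{align*}
y(t+2)={}&(b-ab^2)+pe(4-e-2ab-ape)\\
&+a^2y^2(2b+2pe-ay^2)+o(1).
\end{align*}
The three terms lie in $[-0.064,0.048]$, $[0,0.072]$ and $[0,0.086]$,
respectively. This proves (\ref{bands}). The product of two successive factors
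$2a|y(t)|$ is at most $4(0.82)^2(0.22)(1.315)<0.81$, so a product of $n$ successive
factors is at most $C\,0.9^n$.

We need one estimate for perturbations. Let $3\le\beta\le4$, and let nonnegative
numbers satisfy, for $1\le t<T$,
\begin{equation}
Y_{t+1}\le2a|y(t)|Y_t+Z_t,\qquad Z_{t+1}\le\beta Z_t+4qY_t.
\label{lin}
\end{equation}
Since $2a|y(t)|\le2.2$, the quantity $Z_t+5qY_t$ grows by at most the factor
$\beta+5q$ per step. Inserting this bound into the first inequality, we obtain
\begin{equation}
Y_t+Z_t\le C\big[0.9^tY_1+\beta^t(Z_1+qY_1)\big].
\label{bound}
\end{equation}

Consider now three continuous functions on the box:
\[
G_1=y(T)-y(0)-pG_2,\qquad G_2=z(T)-z(0),
\]
and the trace $G_3$ of the Jacobian of $T$ steps of Eq.~(\ref{pair}). By the
Poincar\'e--Miranda theorem \cite{Kulpa}, they have a common zero if $G_1$, $G_2$
and $G_3$ have opposite signs on the two faces of $\tau$, $p$ and $\chi$,
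respectively.

Equation~(\ref{pair}) gives $G_1=\tau-ay(T-1)^2+o(1)$, and
$0\le ay(T-1)^2<0.04$. So $G_1$ is negative at $\tau=-0.001$ and positive at
$\tau=0.041$.

In Eq.~(\ref{psi}), the weights of the odd and even times sum to $4/15$ and $1/15$,
up to $o(1)$. At $p=0.18$, (\ref{bands}) gives
\[
Q_T\le1.641^2+\tfrac{16}{15}+\tfrac1{15}(4-1.24^2)<3.924,
\]
and hence $\psi(T)<2.46$. At $p=0.2$ it gives
\[
Q_T\ge1.559^2+\tfrac4{15}(4-0.22^2)+\tfrac1{15}(4-1.315^2)-o(1),
\]
so $Q_T>3.635$ and $\psi(T)>2.48$. Since $z=0$ corresponds to
$\psi=\pi^2/4=2.467\ldots$, the function $G_2$ has opposite signs on these faces.

The moduli of the derivatives of $y(t)$ and $z(t)$ with respect to either initial
value obey (\ref{lin}) with $\beta=4$. For the derivative with respect to $y(0)$, we
have $Y_1\le3$ and $Z_1\le4q$, so (\ref{bound}) gives
$|\partial y(T)/\partial y(0)|\le C$. For the derivative with respect to $z(0)$, we
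have $Y_1,Z_1=O(q)$, so $Y_t=O(4^tq)$ and
\[
\frac{\partial z(T)}{\partial z(0)}
=\prod_{t=0}^{T-1}\big[-2(1-q)z(t)\big]+O(T4^Tq^2).
\]
The first two factors are $-2(1-q)q\chi$ and $-4+o(1)$. The others equal
$4(1-q)\cos\phi(t)$, and by (\ref{phi}) the product of the cosines is at least
$(\sin1.65)/1.65>0.6$. The derivative is therefore $\Gamma\chi+o(1)$ with
$\Gamma\ge1/2$. For $K>2C$, the trace $G_3$ has the sign of $\chi$ at $\chi=\pm K$.

The common zero is a periodic orbit of Eq.~(\ref{pair}) with $0.18<p<0.2$ and with
zero trace. Its least period is $T$, since $z$ is close to $2$ only once. Its
determinant is
\[
\prod_{t=0}^{T-1}4(1-p-q)y(t)z(t)=O(0.9^T4^Tq)=o(1).
\]
Both multipliers of the pair thus tend to zero.

It remains to treat perturbations with zero sum in each layer. They form an
invariant subspace, on which
\[
\delta y'=-2yB_1\delta y-2pz\,\delta z,\qquad
\delta z'=-2zB_2\delta z-2qy\,\delta y,
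\]
where $B_1=(1-\varepsilon)I+pA^{(1)}$ and $B_2=(1-\varepsilon)I+qA^{(2)}$. In the
Euclidean norm $\|B_1\|\le a$. On this subspace
$\|B_2\|\le1-\varepsilon/2\le0.82$, because $\lambda\le1/2$ and
$\varepsilon\ge0.36$. So the norms $Y_t$ and $Z_t$ of $\delta y$ and $\delta z$ obey
(\ref{lin}) with $\beta=3.28$. Since $z(0)=O(q)$, a unit perturbation has
$Y_1=O(1)$ and $Z_1=O(q)$. By (\ref{bound}), its size after one period is
$O(0.9^T+3.28^Tq)=o(1)$.

The orbit is therefore stable. It persists for nearby couplings, and so does the
last estimate, which involves the graphs only through the two norm bounds. No two
successive values of $y$ or of $z$ coincide, so orbits attracted to it eventually
have the same minima. This proves Theorem~\ref{windows}.

Finally, we examine the mechanism of cluster formation and prove
Theorem~\ref{sparse}. Here $q=p$. Put $\sigma=1/(1-2p)$, so that
$1.4\le\sigma<\sqrt{8/3}$, and define $U<V$ by
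\[
U+V=\sigma,\qquad UV=\tfrac12(\sigma^2+\sigma-4).
\]
Then Eq.~(\ref{pair}) exchanges $(U,V)$ and $(V,U)$. This is the known antiphase
orbit of two maps \cite{AJH}. We must show that it is stable on the whole network,
although $A^{(1)}$ and $A^{(2)}$ need not commute.

Put $g=2U$, $h=2V$ and $B=B_1\oplus B_2$, and let $S$ exchange the layers. Both
matrices are symmetric, with $\|B\|\le1-p$ and $\|S\|=1$. If $\mu^2\ne0$ is a
multiplier, there is a perturbation for which $\mu^{-t}\delta\xi(t)$ has period two.
Let $v$ collect its values in the two layers at the times when they sit at $U$, and
$w$ those at $V$. Then
\begin{equation}
-\mu v=pgSv+hBw,\qquad-\mu w=gBv+phSw.
\label{block}
\end{equation}
We project onto unit vectors along $v$ and $w$, chosen arbitrarily if one of them
vanishes, as in the quadratic numerical range \cite{LT}. Then $-\mu$ is an
eigenvalue of
\begin{equation}
\begin{pmatrix}pgs_1&h\zeta\\g\bar\zeta&phs_2\end{pmatrix},
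\qquad s_1,s_2\in[-1,1],\quad|\zeta|\le1-p.
\label{small}
\end{equation}
Its trace and determinant are real. Its eigenvalues lie inside the unit circle if
\begin{gather*}
gh(p^2s_1s_2-|\zeta|^2)<1,\\
(1\pm pgs_1)(1\pm phs_2)>gh|\zeta|^2.
\end{gather*}
Note that $p|g|<1$ and $0<ph<1$. If $g\le0$, the second condition is automatic, and
the left side of the first is at most
\[
|g|h[p^2+(1-p)^2]=(4-\sigma-\sigma^2)(1+\sigma^{-2})<0.97.
\]
If $g>0$, the first condition is automatic, and the second follows from
\[
(1-pg)(1-ph)-gh(1-p)^2=8/\sigma-3\sigma>0.
\]
This proves stability.

For $p\ge0.18$ we have $g>0$. The matrix (\ref{small}) with $s_1=s_2=1$ and
$\zeta=1-p$ is then positive, has spectral radius below one, and bounds the growth of
the largest deviations from $U$ and $V$. In the maximum norm weighted by its Perron
vector, the linearized dynamics contracts at a rate depending only on $p$. The
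nonlinear terms are at most the square of the largest deviation. A small ball around
the orbit, independent of the network, is therefore invariant under small noise, and
the minima in it alternate. This completes the proof of Theorem~\ref{sparse}.

In Theorems~\ref{sparse} and \ref{windows} each cluster is a layer and contains all
of that layer's links, so the synchronization is self-organized. The same
calculation also gives driven clusters. If the whole multiplex is bipartite, with any
degrees, let $1-\varepsilon$ play the role of $p$. Placing $U$ and $V$ on the two
classes gives a fixed point. In the degree-weighted inner product, its linearization
again leads to (\ref{small}), now with $s_1=s_2=1$. It is thus stable for
$0.807\le\varepsilon\le6/7$ at any density, as is known for complete bipartite graphs
\cite{AJH}. In this example $\lambda=1$, so the spectral condition in (\ref{dense})
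cannot simply be dropped.

To conclude, we have shown that a dense, well-mixing layer excludes all stable states
of period below $\log_4R-C$, whatever the other layer, and that this bound is
attained. Layers of equal small degree lock into two clusters with period two. At
large degree ratios, clusters return in windows near $R\approx0.07\times4^T$. Setting
$T=2$ in this formula, which our proof does not cover, gives a ratio close to the
value $R=1$ of Theorem~\ref{sparse}.

Several questions remain open. Theorems~\ref{sparse} and \ref{windows} concern
regular layers and do not say how often random initial conditions reach the
attractors. For a first layer of degree four, we have not proved that noise forces
$f_{clus}=0$. The constant $C$ is not optimized, so we do not predict the thresholds
observed at $N=100$, and the weak-coupling regime of Ref.~\cite{JS} is not treated.
For the design of multiplex systems, the results indicate that a controlling layer
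should have a degree close to that of the layer it is meant to synchronize. A much
denser layer can still synchronize it, but with a longer period.

\end{document}
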